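\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Assumption}[Lemma]{Assumption}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\calC}{\mathcal C}
\newcommand{\calS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Proof}{\noindent Proof: }
\newcommand{\Halmos}{\hfill$\Box$\medskip}

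\begin{document}
\title{Contraction of angles in complex spaces:\\
Maximal Perron--Frobenius semigroups and optimal domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real cone has one complexification for each angle $0<\phi<\pi$, and
Rugh's canonical complexification is the case $\phi=\pi/2$. We prove that an
operator which reduces an angle $\phi$ to $\psi<\phi$ has a spectral gap, with
an explicit rate. On a Banach lattice the rate is $\psi/\phi$. Conversely, for
a regular cone, an open semigroup of operators with spectral gaps which contains
the uniformly positive operators must contract a common angle. We then sharpen
Rugh's dominated cone-contraction theorem, and determine exactly which convex
sets of ratios $\la\ell,Mx\ra/\la\ell,Px\ra$ force $M$ to have a spectral gap
when $P$ is positive of projective diameter $\Delta$. For the disk
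$|z-1|\le\epsilon$ the condition is $\tanh(\Delta/4)+2\epsilon<1$. For a matrix,
$|\Im A_{ij}\overline A_{mn}|<2c$ and $c\le\Re A_{ij}\overline A_{mn}$ imply a
spectral gap, and the factor $2$ is optimal.
\end{abstract}

\section{Introduction}
A bounded operator $M$ on a complex Banach space has a {\em spectral gap} if
it has an isolated, algebraically simple eigenvalue $\lambda\ne0$ and the rest
of its spectrum lies in a disk $|z|\le\eta|\lambda|$ with $\eta<1$. We write
$\eta(M)$ for the least such $\eta$. Positive matrices have this property by the
Perron--Frobenius Theorem, and positive continuous kernels by Jentzsch's
Theorem. Birkhoff \cite{Bir57} explained both results by the contraction of
Hilbert's metric: if $P$ maps a sufficiently regular real cone to a subcone of
diameter $\Delta$, then $\eta(P)\le\tanh(\Delta/4)$.

Rugh \cite{Rug10} carried this method over to complex operators by means of a
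canonical complexification of the cone. His dominated contraction theorem
\cite[Theorem 6.3]{Rug10} compares a complex operator $M$ with $P$ through
constants $\alpha,\beta,\gamma$, recalled in section \ref{sec dom}, and gives a
spectral gap when
\begin{equation}\label{Rugh}
\gamma\cosh(\Delta/2)<\alpha .
\end{equation}
Dubois \cite{Dub09} found a simpler projective metric, and characterized the
matrices which contract the canonical cone by their $2\times2$ submatrices.
Dubois and Rugh \cite{DR10} extended this test to Banach spaces. The comparison
theorem commonly used in dynamical systems is \cite[Theorem 4.5]{Dub11}. It
allows a perturbation of $P$ of relative size $\epsilon$ when
\begin{equation}\label{Dubois}
2\epsilon\,(1+\cosh(\Delta/2))<1 .
\end{equation}
These general theorems lose much of Birkhoff's rate. For $M=P$ the estimates of
\cite{Dub11} and \cite{DR10} give $\tanh(3\Delta/4)$ and $\tanh(9\Delta/4)$,
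respectively. Good rates were recently obtained for a different family of cones,
those of Lee--Yang tensors \cite{Hof26,Wei26}.

The canonical cone consists of the vectors whose `coordinates' lie within a
right angle. We show that every other angle leads to a Perron--Frobenius theory
as well, and that in a precise sense there are no further ones. Inductions on
such angles are familiar from the work of Barvinok \cite{Bar16} and Etingof
\cite{Eti19} on zero-free regions for the permanent. Angle conditions of the kind
we meet for $\Delta=0$, including the disk of radius $1/2$, occur there.

In section \ref{sec cones} we introduce the cones and an infinitesimal gauge on
them. In section \ref{sec gap} we prove that reducing an angle $\phi$ to $\psi$
gives a spectral gap (Theorem \ref{thm gap}). No finite diameter has to be
checked. On Banach lattices we get $\eta(M)\le\psi/\phi$, which for positive
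operators returns Birkhoff's bound as $\phi\to0$. Section \ref{sec max} contains
the converse: the maximal open semigroups for which the Perron--Frobenius Theorem
holds are parametrized by $\phi\in(0,\pi)$ (Theorem \ref{thm max}). The matrices
of Dubois form the member $\phi=\pi/2$ of this family.

In section \ref{sec dom} we give the necessary and sufficient condition for a
dominated contraction theorem (Theorem \ref{thm dom}). Conditions (\ref{Rugh})
and (\ref{Dubois}) are replaced by
\[
\gamma\,e^{\Delta/2}<\alpha+\alpha'
\qquad\mbox{and}\qquad \tanh(\Delta/4)+2\epsilon<1 ,
\]
where $\alpha'$ is the transposed version of $\alpha$. The first condition is
optimal when $\alpha'=\alpha$, and it improves (\ref{Rugh}) for every $\Delta$
without any additional hypothesis. The second is optimal for every $\Delta$. It
comes with a gap proportional to $1-\tanh(\Delta/4)-2\epsilon$, so Birkhoff's
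order of magnitude is kept. Section \ref{sec app} gives sharp theorems for
matrices, integral operators and twisted positive operators. What remains
undetermined is stated in Remarks \ref{rem limits} and \ref{rem onesided}.

\section{Sector cones and gauges}\label{sec cones}
Let $X_\RR$ be a real Banach space and $X=X_\RR\oplus iX_\RR$ its
complexification, normed so that conjugation is an isometry. Fix a closed convex
cone $\calC\ne\{0\}$ in $X_\RR$ with $\calC\cap-\calC=\{0\}$, and write
$x\preceq y$ for $y-x\in\calC$. The functionals in the dual cone $\calC'$ are
extended complex linearly to $X$. By the Hahn--Banach Theorem they determine
$\calC$ and separate the points of $X$. A star denotes removal of the origin, and
$\DD$ is the open unit disk.

\begin{Definition}
For $0\le\phi<\pi$ let $\Sigma_\phi=\{re^{i\theta}:r\ge0,\ |\theta|\le\phi/2\}$ and
\[
\Gamma_\phi=\{u\in X:\la\ell,u\ra\in\Sigma_\phi\ \ \forall\ell\in\calC'\},
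\qquad \calC_\phi=\CC\,\Gamma_\phi .
\]
The {\bf angle} of $u$ is the least $\phi$, if any, with $u\in\calC_\phi$. For
$0<\psi<\phi<\pi$ we say that $M\in L(X)$ {\bf contracts the angle $\phi$ to
$\psi$} if $M(\calC_\phi^*)\subset\calC_\psi^*$.
\end{Definition}

The sets $\calC_\phi$ are closed. For $\phi>0$, decomposing a vector along the
two sides of the sector gives
$\Gamma_\phi=e^{-i\phi/2}\calC+e^{i\phi/2}\calC$. Thus
$\calC_{\pi/2}=\CC(\calC+i\calC)$ is the canonical complexification of
\cite{Rug10}. (In projective geometry it corresponds to Lempert's elliptic tube,
see \cite{AS10}.) Multiplication by $1+\zeta$, where $|\zeta|\le\sin\delta$ and
$0<\delta<\pi/2$, changes an argument by at most $\delta$. Hence, for $\psi<\phi$,
\begin{equation}\label{room}
u\in\calC_\psi^*,\quad
|\la\ell,w\ra|\le\sin\tfrac{\phi-\psi}2\;|\la\ell,u\ra|\ \ \forall\ell\in\calC'
\quad\Longrightarrow\quad u+w\in\calC_\phi^* .
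\end{equation}

The cone $\calC_\phi$ is in general not convex, but a holomorphic disk in it can
always be turned into the convex cone $\Gamma_\phi$. We write
$f_\ell=\la\ell,f\ra$.

\begin{Lemma}\label{lem phase}
Let $U\subset\CC$ be a domain and $f:U\to\calC_\phi^*$ a holomorphic map.
\begin{enumerate}
\item[(1)] Each $f_\ell$, $\ell\in\calC'$, is either zero-free or identically zero.
\item[(2)] If $U=\DD$, there is a holomorphic $q:\DD\to\CC^*$ with
$(qf)(\DD)\subset\Gamma_\phi^*$.
\end{enumerate}
\end{Lemma}
\Proof (1) Suppose $f_\ell(z_0)=0$ and pick $m\in\calC'$ with $f_m(z_0)\ne0$.
Near $z_0$ the function $f_\ell/f_m$ omits the negative reals, so it vanishes
identically by the open mapping theorem.

(2) Dividing $f$ by a zero-free $f_m$, we may assume $f_m=1$. Consider only those
$\ell$ with $f_\ell\not\equiv0$. At each point the values $f_\ell$ lie in a sector
of opening $\phi$ which contains $1$. So the principal arguments
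$\theta_\ell=\Arg f_\ell$ are harmonic, with $|\theta_\ell|\le\phi$ and
$|\theta_\ell-\theta_{\ell'}|\le\phi$. A bounded family of harmonic functions is
locally equicontinuous. Therefore $\theta=\sup_\ell\theta_\ell-\phi/2$ is
continuous, and $|\theta_\ell-\theta|\le\phi/2$.

For $r<1$ let $w_r$ be harmonic in $|z|<r$ with boundary values $\theta$. The
maximum principle gives $|\theta_\ell-w_r|\le\phi/2$ for all $\ell$, and in
particular $|w_r|\le\phi/2$. Along some sequence $r\to1$ the $w_r$ converge to a
harmonic function $w$ with $|\theta_\ell-w|\le\phi/2$ on $\DD$. Take $q=e^{-iW}$
with $W$ holomorphic and $\Re W=w$.\Halmos

Rugh's gauge is the Poincar\'e metric of a plane section of the cone. We need
disks which leave such sections, and use instead the infinitesimal
Kobayashi--Royden metric.

\begin{Definition}
For $u\in\calC_\phi^*$ and $\xi\in X$, the {\bf gauge}
$k_\phi(u;\xi)\in[0,\infty]$ is the infimum of $1/r$ over those $r>0$ for which
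there is a holomorphic $f:\DD\to\calC_\phi^*$ with $f(0)=u$ and
$f'(0)\in r\xi+\CC u$.
\end{Definition}

For $0<\psi<\phi<\pi$ define $\kappa=\kappa(\phi,\psi)<1$ by
\begin{equation}\label{kappa}
\frac1\kappa=1+c\,\frac{\phi-\psi}{\psi},\qquad
c=\pi\left(\frac{\sin(\phi/2)}{2\phi}\right)^{\pi/(\pi-\psi)} .
\end{equation}
Note that $c\ge\frac1{2\pi}$ when $\phi\le\pi/2$. If $\calC$ is the positive cone
of a Banach lattice we set $c=1$ instead, so that $\kappa=\psi/\phi$.

\begin{Lemma}\label{lem contr}
For $u\in\calC_\psi^*$ and $\xi\in X$ we have
$k_\phi(u;\xi)\le\kappa\,k_\psi(u;\xi)$. Consequently, if $M$ contracts the angle
$\phi$ to $\psi$, then
\begin{equation}\label{contr}
k_\phi(Mu;M\xi)\le\kappa\,k_\phi(u;\xi),\qquad u\in\calC_\phi^*,\ \xi\in X .
\end{equation}
\end{Lemma}
\Proof Composing disks with $M$ gives $k_\psi(Mu;M\xi)\le k_\phi(u;\xi)$, so the
second claim follows from the first. For the first we stretch disks, in the
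spirit of Earle and Hamilton \cite{EH70}. By Lemma \ref{lem phase} it suffices to
associate to each holomorphic $g:\DD\to\Gamma_\psi^*$ a holomorphic
$\tilde g:\DD\to\Gamma_\phi$ with
\[
\tilde g(0)=g(0),\qquad \tilde g'(0)=g'(0)/\kappa .
\]
Such a $\tilde g$ never vanishes, because one of the non-negative harmonic
functions $\Re\tilde g_\ell$ is positive at $0$.

{\em General cones.} Put $p=\psi/\pi$, $\delta=(\phi-\psi)/2$,
$c_0=\frac{\sin(\phi/2)}{\phi/2}$ and
\[
\rho=\frac{\delta}{1-p}\left(\frac{c_0}4\right)^{1/(1-p)}<\frac\pi8<\frac12,
\qquad
\tilde g(z)=g((1-2\rho)z)+\frac{2\rho}{p}\,g'(0)\,z .
\]
The derivative at $0$ is multiplied by $1+2\rho(1-p)/p=1/\kappa$. It remains to
show that, for $F=g_\ell$ non-constant and $|z|\le1-2\rho$, the distance $d$ from
$F(z)$ to $\CC\setminus\Sigma_\phi$ is at least $\frac{2\rho}p|F'(0)|$.

The function $G=F^{1/p}$ has positive real part. We use $\sin x\ge c_0x$ on
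$[0,\phi/2]$, then $\frac\pi2-|\Arg G|\ge\Re G/|G|$, and then the
arithmetic-geometric mean inequality with weights $1-p$ and $p$:
\begin{align*}
d=|F|\sin\left(\tfrac\phi2-|\Arg F|\right)
&\ge c_0|G|^p\left(\delta+p\,\frac{\Re G}{|G|}\right)\\
&\ge c_0\left(\frac\delta{1-p}\right)^{1-p}(\Re G)^p=4\rho^{1-p}(\Re G)^p .
\end{align*}
Harnack's inequality gives $\Re G(z)\ge\rho\Re G(0)$, so $d\ge4\rho(\Re G(0))^p$.
On the other hand $|G'(0)|\le2\Re G(0)$, whence
$|F'(0)|=p|G(0)|^{p-1}|G'(0)|\le2p(\Re G(0))^p$. This is the required bound.

{\em Banach lattices.} Let $e=\Re g(0)\in\calC^*$. The ideal
$\{x:\pm x\preceq se\mbox{ for some }s>0\}$, with its order-unit norm, is
continuously included in $X_\RR$. By Kakutani's Theorem \cite[II.7]{Sch74} it is
isomorphic as a Banach lattice to some $C(\Omega)$, $\Omega$ compact, with $e$
corresponding to $1$. This ideal contains $\Im g(0)$. Carath\'eodory's inequality
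for functions of non-negative real part, applied to each $g_\ell$, shows that the
Taylor coefficients of $g$ satisfy
\begin{equation}\label{cara}
\pm\Re \frac{g^{(n)}(0)}{n!}\preceq2\Re g(0),\qquad
\pm\Im \frac{g^{(n)}(0)}{n!}\preceq2\Re g(0),\qquad n\ge1 .
\end{equation}
Hence $g$ is holomorphic with values in $C(\Omega;\CC)$. For each
$\omega\in\Omega$ the function $g(\cdot)(\omega)$ takes values in $\Sigma_\psi$.
Its real part is $1$ at the origin, and so is positive everywhere. We may
therefore use the principal logarithm and define, with $s=\phi/\psi$,
\[
\tilde g(z)=\exp\left(\frac{1+s}2\log g(z)+\frac{1-s}2\log g(-z)\right).
\]
Then $|\Arg\tilde g|\le s\psi/2=\phi/2$, $\tilde g(0)=g(0)$ and
$\tilde g'(0)=s\,g'(0)$.\Halmos

\section{Contraction of angles and spectral gaps}\label{sec gap}
Passing from the gauge to the norm requires some regularity.

\begin{Assumption}\label{reg}
The cone is norm-directed, i.e.\ there is $K<\infty$ such that $\pm x\preceq y$
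implies $\|x\|\le K\|y\|$. Furthermore $M^{n_0}X\subset\Span_\CC\calC$ for some
$n_0\ge0$.
\end{Assumption}
The first condition is equivalent to bounded sectional aperture
\cite[Remark 4.4]{Rug10}. The second holds when $\calC$ is $M^{n_0}$-inner regular
as in \cite{Rug10}, and also when it is reproducing as in \cite{DR10}. Both
conditions are automatic in a Banach lattice.

\begin{Lemma}\label{lem norm}
If $\calC$ is norm-directed, then
$\dist(\xi,\CC u)\le4K\|u\|\,k_\phi(u;\xi)$.
\end{Lemma}
\Proof Let $f$ and $r$ be as in the definition of the gauge, and let $g=qf$ be as
in Lemma \ref{lem phase}, with $|q(0)|=1$. The inequalities (\ref{cara}) hold for
any cone and give $\|g'(0)\|\le4K\|u\|$. Finally,
$g'(0)\in q(0)\,r\xi+\CC u$.\Halmos

The next Lemma replaces the usual hypothesis of finite diameter.

\begin{Lemma}\label{lem finite}
Suppose that $M$ contracts the angle $\phi$ to $\psi$. Then
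$k_\phi(Mu;M\xi)<\infty$ for all $u\in\calC_\psi^*$ and $\xi\in\Span_\CC\calC$.
\end{Lemma}
\Proof Write $w\ll w'$ if $|\la\ell,w\ra|\le{\rm const}\,|\la\ell,w'\ra|$ for all
$\ell\in\calC'$. It is enough to prove $M\xi\ll Mu$, since (\ref{room}) then gives
$Mu+zM\xi\in\calC_\phi^*$ for small $|z|$.

Let $x\in\calC^*$ and $y\in\calC$, and set $a_\ell=\la\ell,Mx\ra$,
$b_\ell=\la\ell,My\ra$. For $|\Arg z|\le\phi$ we have $x+zy\in\calC_\phi^*$, so
\[
(a_\ell+zb_\ell)\,\overline{(a_m+zb_m)}\in
T=\{re^{i\theta}:r\ge0,\ |\theta|\le\psi\},\qquad \ell,m\in\calC' .
\]
We claim that $My\ll Mx$. If not, there are $\ell_n\in\calC'$ with
$a_{\ell_n}\to0$ and $b_{\ell_n}\to b$, $|b|=1$. Fix $m$ with $a_m\ne0$. Let
$n\to\infty$, divide by $|z|$ and let $|z|\to0$. This gives
$e^{i\theta}b\,\overline{a_m}\in T$ for all $|\theta|\le\phi$, contrary to
$\psi<\phi$. By linearity $M\xi\ll Mx$ for every $x\in\calC^*$.

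Up to a scalar, $u=x+e^{i\psi}y$ with $x\in\calC^*$ and $y\in\calC$. If
$a_\ell\ne0$, then $a_\ell+zb_\ell$ has no zero in the open sector
$|\Arg z|<\phi$, by Lemma \ref{lem phase}(1). Hence $-e^{i\psi}b_\ell/a_\ell$ lies
outside the open sector $|\Arg z|<\phi-\psi$. It follows that
$|a_\ell+e^{i\psi}b_\ell|\ge\sin\frac{\phi-\psi}2\,|a_\ell|$, so $Mx\ll Mu$.\Halmos

\begin{Theorem}\label{thm gap}
Suppose that $M\in L(X)$ contracts the angle $\phi$ to $\psi$ and that Assumption
\ref{reg} holds. Then $M$ has a spectral gap, its leading eigenvector lies in
$\calC_\psi$, and $\eta(M)\le\kappa(\phi,\psi)$. In particular, on a Banach
lattice,
\[
\eta(M)\le\psi/\phi .
\]
If $M$ is a product of $j$ operators each of which contracts $\phi$ to $\psi$, then
$\eta(M)\le\kappa^j$.
\end{Theorem}
\Proof Take $u_0\in\calC^*$ and put $u_n=M^nu_0\in\calC_\psi^*$. By Lemma
\ref{lem finite}, $k_\phi(u_1;u_2)$ and $k_\phi(u_2;u_1)$ are finite. By
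(\ref{contr}) and Lemma \ref{lem norm} there is $A<\infty$ such that
\[
\dist(u_{n+1},\CC u_n)\le A\kappa^n\|u_n\|,\qquad
\dist(u_n,\CC u_{n+1})\le A\kappa^n\|u_{n+1}\| .
\]
Use the first bound when $\|u_n\|\le\|u_{n+1}\|$ and the second otherwise. In
this way we choose recursively unit vectors $e_n\in\CC u_n$ with
$\|e_{n+1}-e_n\|\le2A\kappa^n$. They converge to some $h\in\calC_\psi^*$. Since
$Me_n\in\CC e_{n+1}$, we get $Mh=\lambda h$, and $\lambda\ne0$ because $Mh\ne0$.

Let $\xi\in X$. By Assumption \ref{reg} and Lemma \ref{lem finite},
$k_\phi(Mh;M^{n_0+1}\xi)<\infty$. The same two estimates then give
\[
\dist(M^{n+n_0+1}\xi,\CC h)\le A(\xi)\,(\kappa|\lambda|)^n,\qquad n\ge0 .
\]
By the uniform boundedness principle, the operator $\widehat M$ induced on
$X/\CC h$ has spectral radius at most $\kappa|\lambda|$. Now $\lambda-M$ induces a
map $X/\CC h\to X$ whose composition with the quotient map is the invertible
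operator $\lambda-\widehat M$. Its range is therefore a closed $M$-invariant
complement of $\CC h$, on which $M$ is similar to $\widehat M$. This proves the
first claim. For a product, (\ref{contr}) holds with $\kappa^j$ in place of
$\kappa$, and the proof is unchanged.\Halmos

We call $P\in L(X_\RR)$ {\em positive of diameter at most $\Delta$}, where
$0\le\Delta<\infty$, if $P(\calC^*)\subset\calC^*$ and this image has Hilbert
diameter at most $\Delta$. Throughout the paper,
\[
t=e^{-\Delta/2},\qquad \tau=\tanh\frac\Delta4=\frac{1-t}{1+t} .
\]
The bound on the diameter says that the numbers $p_{jk}=\la\ell_j,Px_k\ra$, for
$\ell_j\in\calC'$ and $x_k\in\calC$, satisfy
\begin{equation}\label{cross}
p_{12}\,p_{21}\ge t^2p_{11}\,p_{22} .
\end{equation}
In particular, for $\ell\in\calC'$ the functional $\ell\circ P$ either vanishes on
$\calC$ or is strictly positive on $\calC^*$. In the second case we call $\ell$
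{\em active}.

\begin{Example}\label{ex pos}\rm
Such a $P$ maps $\calC_\phi^*$ into $\calC_\psi^*$, where
\begin{equation}\label{tan}
\tan(\psi/2)=\tau\tan(\phi/2).
\end{equation}
Indeed, let $x,y\in\calC^*$ and let $\ell$ be active. Then
$\la\ell,P(x+e^{i\phi}y)\ra$ is a positive multiple of $1+e^{s+i\phi}$, and by
(\ref{cross}) $s$ stays in an interval of length $\Delta$ as $\ell$ varies. The
argument is $\frac\phi2+\arctan(\tanh\frac s2\tan\frac\phi2)$. Its derivative
$\sin\phi/(2\cosh s+2\cos\phi)$ decreases with $|s|$, so the worst interval is
$[-\Delta/2,\Delta/2]$. This gives (\ref{tan}).

As $\phi\to0$ we have $\psi/\phi\to\tau$. So on Banach lattices Theorem
\ref{thm gap} contains Birkhoff's bound. Moreover
$\left(\begin{smallmatrix}1&t\\t&1\end{smallmatrix}\right)$ has $\eta=\tau$, so
the bound $\psi/\phi$ cannot be replaced by a smaller function of this ratio.
\end{Example}

\begin{Example}\label{ex lor}\rm
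The bound $\psi/\phi$ fails for general cones. Take the self-dual cone
$x_0\ge|x_1+ix_2|$ in $\RR^3$ and, for $0<\epsilon<1/2$, define $M$ by
\[
\la\ell,Mx\ra=\ell_0x_0+\epsilon\,(\ell_1+i\ell_2)(x_1-ix_2).
\]
Its eigenvalues are $1$, $2\epsilon$ and $0$. For $u\in\calC+i\calC$ we have
$|u_1-iu_2|\le\sqrt2\,|u_0|$. Hence $M$ contracts $\pi/2$ to
$\psi=2\arcsin(\sqrt2\,\epsilon)$, whereas
$\eta(M)=\sqrt2\sin(\psi/2)>2\psi/\pi$.
\end{Example}

\begin{Remark}\label{rem limits}\rm
We do not determine the best rate for each individual pair $(\phi,\psi)$. For
$\phi=\pi/2$, Example \ref{ex lor} shows that (\ref{kappa}) is optimal up to the
value of the constant $c$. Also, the criterion of \cite{DR10} does not require a
uniform loss of angle, so in infinite dimensions it is not a special case of
Theorem \ref{thm gap}.
\end{Remark}

\section{Maximal Perron--Frobenius semigroups}\label{sec max}
The Perron--Frobenius Theorem is useful for time-dependent problems because its
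hypothesis is stable under products and under small perturbations. We now find
all complex extensions with these two properties.

In this section $\dim X\ge2$ and $\calC$ is {\em regular}: both $\calC$ and
$\calC'$ have interior points. Then Assumption \ref{reg} holds for every $M$. Call
$P\in L(X_\RR)$ {\em uniformly positive} if
$\la\ell,Px\ra\ge r\|\ell\|\|x\|$ on $\calC'\times\calC$ for some $r>0$. Examples
are finite sums of operators $x\otimes\ell$ with $x\in\Int\calC$ and
$\ell\in\Int\calC'$. For $0<\phi<\pi$ define
\[
\calS_\phi=\Int\{M\in L(X):M\calC_\phi\subset\calC_\phi\}.
\]
For $\calC=\RR^n_+$ the uniformly positive operators are the matrices with
strictly positive entries, and $\calS_{\pi/2}$ is the class described in
\cite{Dub09}.

\begin{Theorem}\label{thm max}\mbox{}
\begin{enumerate}
\item[(1)] $\calS_\phi$ is an open semigroup containing the uniformly positive
operators. Each of its elements contracts the angle $\phi$, and so has a spectral
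gap.
\item[(2)] Let $\calS\subset L(X)$ be an open semigroup which contains the
uniformly positive operators but not $0$. Then $\calS\subset\calS_\phi$ for some
$\phi\in(0,\pi)$.
\item[(3)] If $\calS_\phi\subset\calS_{\phi'}$, then $\phi=\phi'$.
\end{enumerate}
Thus the $\calS_\phi$ are exactly the maximal open semigroups which contain the
uniformly positive operators and consist of operators with a spectral gap.
\end{Theorem}
\Proof Fix $e\in\Int\calC$ and $m\in\Int\calC'$. As $\dim X\ge2$, there is
$b\in X_\RR$ such that $\la\ell,b\ra/\la\ell,e\ra$ has infimum $-1$ and supremum
$1$ over $(\calC')^*$. Choose $b'\in X_\RR'$ in the same way relative to $m$ and
$\calC^*$. For $\alpha,\beta\in(0,\pi)$ put
\[
u_\alpha=e+i\tan\tfrac\alpha2\;b,\qquad v_\beta=m+i\tan\tfrac\beta2\;b' .
\]
The vector $u_\alpha$ has angle $\alpha$. The functional $v_\beta$ maps $\calC$
into $\Sigma_\beta$, and takes on $\Int\calC$ every value in the interior of
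$\Sigma_\beta$. Therefore
\begin{equation}\label{zero}
\alpha+\beta>\pi\quad\Longrightarrow\quad
\la v_\beta,x+e^{i\alpha}y\ra=0\ \mbox{ for some }x,y\in\Int\calC .
\end{equation}

(1) For $u\ne0$ the set $\{Au:\|A\|<r\}$ is the ball $B(0,r\|u\|)$. So
$M\in\calS_\phi$ if and only if, for some $r>0$,
\begin{equation}\label{ball}
B(Mu,r\|u\|)\subset\calC_\phi\qquad\forall u\in\calC_\phi^* .
\end{equation}
Since $\calC_\phi\ne X$, the origin is not interior to $\calC_\phi$, and
(\ref{ball}) forces $\|Mu\|\ge r\|u\|$. It follows that (\ref{ball}) is stable
under products.

Let $Mu$ have angle $\alpha$, and rotate $u$ so that $w=Mu\in\Gamma_\alpha$. With
$s=r/(2\|M\|)$, the vector $w+is\Im w$ lies in $\calC_\phi$ by (\ref{ball}). Hence
$(1+s)\tan(\alpha/2)\le\tan(\phi/2)$, and $M$ contracts the angle $\phi$.

A uniformly positive $P$ has finite diameter, so it contracts $\phi$ by Example
\ref{ex pos}. It also satisfies
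$|\la\ell,Pu\ra|\ge r\cos(\phi/2)\|\ell\|\|u\|$ on $\calC'\times\calC_\phi$. Now
(\ref{ball}) follows from (\ref{room}).

(2) The sets $U=\CC^*\{Ae:A\in\calS\}$ and $V=\CC^*\{m\circ A:A\in\calS\}$ are
open. They contain $\Int\calC$ and $\Int\calC'$, respectively, and
$\calS U\subset U$. With $J=e\otimes m$ and $A,B\in\calS$, the operator
$JABJ=\la m\circ A,Be\ra J$ belongs to $\calS$ and so is non-zero. Thus no
functional in $V$ vanishes at a point of $U$.

In particular, for $u\in U$ the set $\{\la\ell,u\ra:\ell\in\Int\calC'\}$ is a
convex cone in $\CC^*$, of opening at most $\pi$. Let $\phi$ be the supremum of
these openings. Since $u_\alpha\in U$ for small $\alpha$, we have $\phi>0$.

Given $0<\alpha<\phi$, there are $u\in U$ and $\ell_1,\ell_2\in\Int\calC'$ with
$\la\ell_2,u\ra=e^{i\alpha}\la\ell_1,u\ra$. Applying
$x\otimes\ell_1+y\otimes\ell_2\in\calS$ to $u$ shows that
\[
x+e^{i\alpha}y\in U\qquad\forall x,y\in\Int\calC .
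\]
As $v_\beta\in V$ for some $\beta>0$, (\ref{zero}) gives
$\phi\le\pi-\beta<\pi$. So $U\subset\calC_\phi$, and the last display shows that
$U$ is dense in $\calC_\phi$. Hence $\calS$ preserves $\calC_\phi$. Being open, it
is contained in $\calS_\phi$.

(3) Let $\alpha<\phi$ and $\beta<\pi-\phi$. For $u=e^{-i\phi/2}x+e^{i\phi/2}y$
with $x,y\in\calC$ we have
\[
\Re\la v_\beta,u\ra\ge\cos\tfrac{\phi+\beta}2\;\la m,x+y\ra\ge r\|u\|
\]
for some $r>0$ independent of $u$. By (\ref{room}), $u_\alpha$ is interior to
$\calC_\phi$. So $u_\alpha\otimes v_\beta$ satisfies (\ref{ball}), and hence lies
in $\calS_{\phi'}$. Then $u_\alpha\in\calC_{\phi'}$, and $v_\beta$ has no zero on
$\calC_{\phi'}^*$. By (\ref{zero}) we get $\alpha\le\phi'\le\pi-\beta$. Now let
$\alpha\to\phi$ and $\beta\to\pi-\phi$.\Halmos

\section{Dominated complex cone-contractions}\label{sec dom}
The cone is again arbitrary. Let $P$ be positive of diameter at most $\Delta$, and
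let $M\in L(X)$ satisfy $|\la\ell,Mx\ra|\le{\rm const}\,\la\ell,Px\ra$ on
$\calC'\times\calC$. For active $\ell$ and $x\in\calC^*$ we consider the ratio
\[
R(\ell,x)=\frac{\la\ell,Mx\ra}{\la\ell,Px\ra}.
\]
We say that $M$ is {\em $S$-dominated} by $P$ if all these ratios belong to the
set $S\subset\CC$.

Here the right angle turns out to be enough for optimal results. If $M$ contracts
$\pi/2$ to $\pi/2-\sigma$ and Assumption \ref{reg} holds, Theorem \ref{thm gap}
gives
\begin{equation}\label{rate}
\eta(M)\le\frac1{1+\sigma/\pi^2},\qquad\mbox{and}\qquad
\eta(M)\le1-\frac{2\sigma}\pi\quad\mbox{on a Banach lattice.}
\end{equation}
As in \cite{Dub09,DR10}, contraction can be tested on $2\times2$ arrays of matrix
elements.

\begin{Lemma}\label{lem test}
Let $0<\sigma<\pi/2$ and suppose that $M$ does not contract $\pi/2$ to
$\pi/2-\sigma$. Then there are active $\ell_1,\ell_2$, vectors
$x_1,x_2\in\calC^*$ and $0\le s<\sigma/2$ such that the numbers
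$p_{jk}=\la\ell_j,Px_k\ra>0$ and
\[
a=e^{-is}R(\ell_1,x_1),\quad b=e^{-is}R(\ell_1,x_2),\quad
c=e^{is}R(\ell_2,x_1),\quad d=e^{is}R(\ell_2,x_2)
\]
satisfy
\begin{equation}\label{two}
p_{22}\Im d\bar a=p_{12}\Re a\bar b+p_{21}\Re a\bar c,\qquad
p_{11}\Im d\bar a=p_{12}\Re d\bar b+p_{21}\Re d\bar c .
\end{equation}
\end{Lemma}
\Proof Take $u\in\calC_{\pi/2}^*$ with $Mu\notin\calC^*_{\pi/2-\sigma}$. Up to a
scalar, $u=x_1+ix_2$ with $x_1,x_2\in\calC^*$ (a real vector may be multiplied by
$1+i$). Inactive functionals vanish on $Mu$. The values of the active ones form a
convex cone $Z\subset\CC$, which either contains $0$ or has opening greater than
$\pi/2-\sigma$.

In the first case take $s=0$ and $\ell_1=\ell_2$ vanishing on $Mu$. In the second
choose $\ell_1,\ell_2$ and $0\le s<\sigma/2$ with
$\la\ell_2,Mu\ra=e^{i(\pi/2-2s)}\la\ell_1,Mu\ra$. In both cases
\[
0=\la e^{-is}\ell_1+ie^{is}\ell_2,Mu\ra=p_{11}a+ip_{12}b+ip_{21}c-p_{22}d .
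\]
Multiply by $\bar a$, respectively $\bar d$, and take imaginary parts.\Halmos

\begin{Theorem}\label{thm dom}
Let $S\subset\CC$ be non-empty, compact and convex, let $\Delta\ge0$ and put
$t=e^{-\Delta/2}$. The following are equivalent:
\begin{enumerate}
\item[(i)] For every cone, every $M$ which satisfies Assumption \ref{reg} and is
$S$-dominated by a positive operator of diameter at most $\Delta$ has a spectral gap.
\item[(ii)] The same holds for the single cone $\RR^2_+$.
\item[(iii)] $ra-d/r\ne2itb$ for all $a,b,d\in S$ and $r>0$.
\item[(iv)] For all $a,b,d\in S$,
\begin{equation}\label{main}
(\Im a\bar d)^2<4e^{-\Delta}\,(\Re a\bar b)\,(\Re d\bar b).
\end{equation}
\end{enumerate}
When they hold, (\ref{rate}) is valid with some $\sigma=\sigma(S,\Delta)>0$.
\end{Theorem}
\Proof Clearly (i) implies (ii). If (iii) fails, consider
\begin{equation}\label{counter}
M=\begin{pmatrix}ra&tb\\tb&d/r\end{pmatrix},\qquad
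P=\begin{pmatrix}r&t\\t&1/r\end{pmatrix}.
\end{equation}
Then $P$ has diameter $\Delta$, and $M$ is $S$-dominated by $P$ because $S$ is
convex. The discriminant $(ra-d/r)^2+4t^2b^2$ vanishes, so $M$ has a double
eigenvalue. Thus (ii) implies (iii).

Assume (iii), so that in particular $0\notin S$. Let $F(a,b,d)$ be the right side
of (\ref{main}) minus the left side. We claim that $F$ has no zero at which
$\Re a\bar b$ and $\Re d\bar b$ are both positive. At such a zero we may assume
$\Im a\bar d>0$, by exchanging $a$ and $d$. With $r^2=\Re d\bar b/\Re a\bar b$ we
would get
\[
(ra-d/r)\,\bar b=
\frac{i\,|b|^2\Im a\bar d}{\sqrt{\Re a\bar b\;\Re d\bar b}}=2it|b|^2 ,
\]
contrary to (iii).

If $\Re a\bar b\le0$ for some $a,b\in S$, then by convexity $\Re a'\bar b=0$ for
some $a'\in S$. As $F(a',b,b)<0<F(b,b,b)$, the segment from $a'$ to $b$ would
contain a zero of the excluded kind. So $\Re a\bar b>0$ throughout $S$, and $F$
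has no zero on the connected set $S^3$. It is positive on the diagonal, which
proves (iv).

Assume (iv). By compactness (\ref{main}) holds on a convex neighborhood $S'$ of
$S$. Choose $\sigma\in(0,\pi/2)$ so that $e^{is}S\subset S'$ for $|s|<\sigma/2$.
Suppose $M$ does not contract $\pi/2$ to $\pi/2-\sigma$, and apply Lemma
\ref{lem test}. The point $b'=(p_{12}b+p_{21}c)/(p_{12}+p_{21})$ lies in $S'$, and
the product of the identities (\ref{two}) reads
\[
(\Im a\bar d)^2=\frac{(p_{12}+p_{21})^2}{p_{11}p_{22}}\,
(\Re a\overline{b'})\,(\Re d\overline{b'}).
\]
By (\ref{cross}) the fraction is at least $4t^2$, which contradicts (\ref{main})
on $S'$. Theorem \ref{thm gap} now gives (i) and (\ref{rate}).\Halmos

\begin{Remark}\label{rem hull}\rm
If (\ref{main}) holds on a set, it holds on its convex hull. Indeed it amounts to
the inequalities $\Re a\bar b>0$ and
$2t\sqrt{\Re a\bar b\;\Re d\bar b}-|\Im a\bar d|>0$, whose left sides are concave
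in each variable separately.
\end{Remark}

For disks we obtain the optimal form of (\ref{Dubois}). The admissible radius
grows from $t/(1+t)^2$ to $t/(1+t)$.

\begin{Corollary}\label{cor disk}
Suppose that $|\la\ell,(M-P)x\ra|\le\epsilon\la\ell,Px\ra$ on
$\calC'\times\calC$, that Assumption \ref{reg} holds, and that
\[
\sigma=1-\tanh(\Delta/4)-2\epsilon>0 .
\]
Then $M$ has a spectral gap, and (\ref{rate}) holds with this $\sigma$. Whenever
$\sigma\le0$ there is a $2\times2$ example without a spectral gap.
\end{Corollary}
\Proof Note that $\epsilon+\sigma/2=t/(1+t)$. Suppose that $ra-d/r=2itb$ with
$a,b,d$ within distance $\epsilon'$ of $1$. With $w=r+1/r\ge2$, and since $t\le1$,
\[
\epsilon'(w+2t)\ge|r-1/r-2it|=\sqrt{w^2-4+4t^2}\ge w-2+2t .
\]
Hence $\epsilon'\ge1-2/(w+2t)\ge t/(1+t)$. By Theorem \ref{thm dom}, applied to
smaller closed disks, (\ref{main}) holds on the open disk
$S'=\{|z-1|<t/(1+t)\}$. If $|z-1|\le\epsilon$ and $|s|<\sigma/2$, then
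$e^{is}z\in S'$. So the last step of the preceding proof applies with our $\sigma$.

For $\epsilon=t/(1+t)$, use (\ref{counter}) with $r=1$, $a=1+i\epsilon$,
$d=1-i\epsilon$ and $b=1-\epsilon$.\Halmos

\begin{Remark}\rm
The value $\eta(M)=1-\sigma$ occurs for $\epsilon=0$ (Example \ref{ex pos}) and for
$\Delta=0$ (Example \ref{ex lor}). As a function of $\sigma$, our lower bound for
$1-\eta(M)$ is therefore optimal up to an absolute factor.

When $\Delta=0$ and $\calC$ spans $X$, the exact bound is $\eta(M)\le2\epsilon$.
Indeed, $M_z=P+z(M-P)/(2\epsilon)$ has a spectral gap for all $z\in\DD$. Its
leading eigenvalue $\lambda_z$ and eigenprojection $\Pi_z$ are holomorphic, and
$Q_z=M_z/\lambda_z-\Pi_z$ vanishes at $0$ because $P$ has rank one. The spectral
radius of a holomorphic family is subharmonic \cite{Ves68}. That of $Q_z/z$ is at
most $1/|z|$, hence at most $1$. Take $z=2\epsilon$.
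\end{Remark}

We turn to the constants of \cite[Assumption 6.1]{Rug10}. In terms of $R$ they are
defined by the following inequalities, required for all arguments:
\begin{equation}\label{abc}
\begin{gathered}
\Re R(\ell_1,x)\overline{R(\ell_2,x)}\ge\alpha>0,\qquad |R(\ell,x)|^2\le\beta,\\
|\Im R(\ell_1,x_1)\overline{R(\ell_2,x_2)}|\le\gamma .
\end{gathered}
\end{equation}
We do not assume $\gamma<\alpha$. Consider also the transpose of the first
inequality,
\begin{equation}\label{transp}
\Re R(\ell,x_1)\overline{R(\ell,x_2)}\ge\alpha' .
\end{equation}

\begin{Theorem}\label{thm abc}
Suppose that (\ref{abc}) and Assumption \ref{reg} hold.
\begin{enumerate}
\item[(1)] If (\ref{transp}) holds with $0\le\alpha'\le\alpha$, and
$\gamma\,e^{\Delta/2}<\alpha+\alpha'$, then $M$ has a spectral gap. The bounds
(\ref{rate}) hold with
\[
\sigma=\frac{t(\alpha+\alpha')-\gamma}{(1+t)\beta}.
\]
For $\alpha'=\alpha$ the condition is optimal for every $\Delta$.
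\item[(2)] Inequality (\ref{transp}) always holds with
$\alpha'=\alpha-\gamma^2/(4\alpha)$. So $M$ has a spectral gap whenever
\begin{equation}\label{onesided}
\gamma\,e^{\Delta/2}<2\alpha-\frac{\gamma^2}{4\alpha}.
\end{equation}
This condition is strictly weaker than (\ref{Rugh}) for every $\Delta$.
\end{enumerate}
\end{Theorem}
\Proof (1) We have $0<\sigma\le\alpha/\beta\le1$. Put
$\alpha_1=\alpha-\sigma\beta\ge0$ and
$\gamma_1=\gamma+\sigma\beta=t(\alpha_1+\alpha')$. Suppose $M$ does not contract
$\pi/2$ to $\pi/2-\sigma$. Since $|e^{2is}-1|<\sigma$, the numbers in Lemma
\ref{lem test} satisfy
\[
\Re a\bar b,\ \Re d\bar c\ge\alpha',\qquad
\Re a\bar c,\ \Re d\bar b\ge\alpha_1,\qquad |\Im d\bar a|<\gamma_1 .
\]
Multiplying the identities (\ref{two}) and using (\ref{cross}), we reach the
contradiction
\[
\gamma_1^2p_{11}p_{22}>(\alpha'p_{12}+\alpha_1p_{21})(\alpha_1p_{12}+\alpha'p_{21})
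\ge(\alpha_1+\alpha')^2p_{12}p_{21}\ge\gamma_1^2p_{11}p_{22}.
\]
For optimality take (\ref{counter}) with $r=b=d=1$ and $a=1+2it$. The ratios lie
on the segment $[1,1+2it]$, so we may take $\alpha=\alpha'=1$ and $\gamma=2t$.

(2) Every point of the segment from $a=R(\ell,x_1)$ to $b=R(\ell,x_2)$ is a value
of $R$, and so has modulus at least $\sqrt\alpha$. If the point nearest to $0$ is
an endpoint, say $a$, then $\Re a\bar b\ge|a|^2\ge\alpha$. Otherwise we may
rotate, and exchange $a$ and $b$ if necessary, so that $a=\rho-iy_1$ and
$b=\rho+iy_2$ with $y_1,y_2>0$ and $\rho\ge\sqrt\alpha$. Then
$\rho(y_1+y_2)\le\gamma$, and
\[
\Re a\bar b=\rho^2-y_1y_2\ge\alpha-\gamma^2/(4\alpha).
\]
Under (\ref{onesided}) this lower bound is positive, and (1) applies.

Finally, (\ref{Rugh}) reads $g<2t/(1+t^2)$ with $g=\gamma/\alpha$, while
(\ref{onesided}) reads $g/t+g^2/4<2$. At $g=2t/(1+t^2)$ the last expression
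equals $(2+3t^2)/(1+t^2)^2$, which is less than $2$.\Halmos

\begin{Remark}\label{rem onesided}\rm
One might hope that $\gamma e^{\Delta/2}<2\alpha$ suffices without
(\ref{transp}). This is false. Let $y=\sqrt{3232/11}=17.14\ldots$, and put
$a=8-iy$, $b=10+i$, $c=10-i$, $d=11$ and
\[
M=\begin{pmatrix}11a&8b\\11c&8d\end{pmatrix},\qquad
P=\begin{pmatrix}11&8\\11&8\end{pmatrix}.
\]
Then $\Delta=0$ and $M$ has a double eigenvalue. For fixed $x$ the ratios lie on
the segment between $z_1=(1-s)a+sb$ and $z_2=(1-s)c+sd$, for some $s\in[0,1]$. We
have $|z_2|^2\ge100$, $|z_1|^2\ge(8+10y)^2/(4+(1+y)^2)>96$ and
\[
\Re z_1\bar z_2-96=(y-16)(1-s)^2-5s(1-s)+14s^2\ge0 .
\]
So (\ref{abc}) holds with $\alpha=96$ and $\gamma=11y<189$. Under (\ref{abc})
alone and for $\Delta=0$, the best threshold for $\gamma/\alpha$ thus lies between
$2\sqrt3-2=1.46\ldots$ and $1.97$, compared with $1$ in (\ref{Rugh}). We do not
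know its exact value.
\end{Remark}

\section{Applications}\label{sec app}
We begin with the optimal form of the complex Perron--Frobenius Theorem
\cite[Theorem 7.1]{Rug10}, which assumes $\gamma<c$.

\begin{Theorem}
Let $A\in M_n(\CC)$, and suppose that
$|\Im A_{ij}\overline A_{kl}|\le\gamma<2c$ and $c\le\Re A_{ij}\overline A_{kl}$
for all indices. Then $A$ has a spectral gap, and
\[
\eta(A)\le1-\frac{2c-\gamma}{\pi\max|A_{ij}|^2}.
\]
For $\gamma=2c$ there need not be a spectral gap.
\end{Theorem}
\Proof Compare $A$ with $P_{ij}\equiv1$ on $\RR^n_+$, for which $\Delta=0$. The
ratios are convex combinations of the entries of $A$. So Theorem \ref{thm abc}(1)
applies with $\alpha=\alpha'=c$ and $\beta=\max|A_{ij}|^2$. The matrix
$\left(\begin{smallmatrix}1+2i&1\\1&1\end{smallmatrix}\right)$ has a double
eigenvalue.\Halmos

The complex Jentzsch Theorem \cite[Theorem 7.2]{Rug10} requires, in the notation
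below, $\tan\theta<e^{-2\Lambda}$. For large $\Lambda$ the true threshold is
$\theta\sim2e^{-\Lambda}$.

\begin{Theorem}
Let $(\Omega,\mu)$ be a non-trivial $\sigma$-finite measure space, and let
$h\in L^p$ and $m\in L^q$ be positive a.e., where $1\le p\le\infty$ and
$\frac1p+\frac1q=1$. Let $g\in L^\infty(\Omega\times\Omega)$ have essential
oscillations $\osc\Re g\le\Lambda$ and $\osc\Im g\le\theta<\pi/2$. If
\[
\sin\theta\,\tan\theta<4e^{-2\Lambda},
\]
then $Mf(x)=h(x)\int e^{g(x,y)}f(y)m(y)\,d\mu(y)$ has a spectral gap on $L^p$. For
every other pair $(\theta,\Lambda)$ there is a counterexample on a space with two
points.
\end{Theorem}
\Proof Let $Pf=h\int fm\,d\mu$, so that $\Delta=0$. Up to a constant factor, $e^g$
takes its values in
$T=\{z:e^{-\Lambda}\le|z|\le1,\ 0\le\Arg z\le\theta\}$. For $f\ge0$ and
$\zeta\in\CC$ we have $\Re(\zeta Mf)\le\max_{z\in T}\Re(\zeta z)\,Pf$ a.e.
Applying positive functionals shows that $M$ is $S$-dominated by $P$, where $S$ is
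the convex hull of $T$.

Let $a,b,d\in T$, and put $s_1=\Arg(a/b)$ and $s_2=\Arg(d/b)$. The numbers $s_1$,
$s_2$ and $0$ lie in an interval of length $\theta$. Hence
\[
\frac{(\Im a\bar d)^2}{\Re a\bar b\;\Re d\bar b}
=\frac{|ad|}{|b|^2}\,\sin(s_1-s_2)\,(\tan s_1-\tan s_2)
\le e^{2\Lambda}\sin\theta\tan\theta .
\]
The spectral gap follows from Remark \ref{rem hull} and Theorem \ref{thm dom}.

For the converse we may decrease $\theta$ until
$\sin\theta\tan\theta=4e^{-2\Lambda}$. Then $a=e^{i\theta}$, $b=e^{-\Lambda}$,
$d=1$ and $r=(\cos\theta)^{-1/2}$ satisfy $ra-d/r=2ib$. With $h=m=1$, the kernel
$\left(\begin{smallmatrix}a&b\\b&d\end{smallmatrix}\right)$ on two points of
masses $r$ and $1/r$ has a double eigenvalue.\Halmos

Our last application uses an angle other than $\pi/2$. It concerns the operators
which govern the characteristic functions of Markov additive processes. The
threshold is the edge of the Lee--Yang zeros of the Ising chain \cite{LY52}.

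\begin{Theorem}
Let $P$ be positive of diameter at most $\Delta$ on $L^p(\Omega,\mu)$, and let $V$
be real and measurable with $\osc V\le\omega<\pi$. If
\[
\sin(\omega/2)<e^{-\Delta/2},
\]
then $f\mapsto P(e^{iV}f)$ has a spectral gap. So does every product of $j$ such
operators, with varying $P$ and $V$, and for it $\eta\le\kappa^j$ with
$\kappa=\kappa(\omega,\Delta)<1$. The condition is optimal.
\end{Theorem}
\Proof Let $\phi=(\pi-\omega)/2$. Multiplication by $e^{iV}$ maps $\calC_\phi^*$
into $\calC^*_{\phi+\omega}=\calC^*_{\pi-\phi}$. By (\ref{tan}), $P$ maps the
latter into $\calC_\psi^*$, where $\tan(\psi/2)=\tau\cot(\phi/2)$. Thus
$\psi<\phi$ exactly when
\[
\frac{1-t}{1+t}=\tau<\tan^2\frac\phi2=\frac{1-\sin(\omega/2)}{1+\sin(\omega/2)},
\]
that is, when $\sin(\omega/2)<t$. Now apply Theorem \ref{thm gap}, increasing
$\psi$ slightly if it is zero.

For $P=\left(\begin{smallmatrix}1&t\\t&1\end{smallmatrix}\right)$ and
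$V=(\omega/2,-\omega/2)$, the eigenvalues are
$\cos(\omega/2)\pm\sqrt{t^2-\sin^2(\omega/2)}$. They have the same modulus as soon
as $\sin(\omega/2)\ge t$.\Halmos

\end{document}
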